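# The sharp quantitative Faber–Krahn inequality for the logarithmic $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Faber–Krahn inequality for the logarithmic $p$-Laplacian $L_{\Delta_p}$ with an optimal remainder, for all $1<p<\infty$ and all open sets of finite measure in $\mathbb R^N$. In terms of the Fraenkel asymmetry $\mathcal A$, the remainder is $\mathcal A^2$ if $N\ge2$ and $\mathcal A/\ln(4/\mathcal A)$ if $N=1$. For $N\ge2$, the same proof gives the optimal exponent $2$ for the fractional $p$-Laplacian, with a constant of optimal order as $s\to0^+$.

We also compute the derivative at $s=0$ of the first fractional eigenvalue in an arbitrary open set of finite measure. We characterize the sets in which it equals the first eigenvalue of $L_{\Delta_p}$, and we construct a bounded open set in which it does not.

## 1. Introduction

The logarithmic $p$-Laplacian $L_{\Delta_p}$ is the first order term in the expansion of the fractional $p$-Laplacian $(-\Delta_p)^s$ at $s=0$. It was introduced by Chen and Weth [CW] for $p=2$ and by Dyda, Jarohs and Sk [DJS] for $1<p<\infty$. Its energy is
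$$
\mathcal E_{L,p}(u,u)=\frac{C_{N,p}}2\Bigg(\iint_{|x-y|<1}\frac{|u(x)-u(y)|^p}{|x-y|^N}\,dxdy+\iint_{|x-y|\ge1}\frac{|u(x)-u(y)|^p-|u(x)|^p-|u(y)|^p}{|x-y|^N}\,dxdy\Bigg)+\rho_N(p)\|u\|_p^p .
$$
The first Dirichlet eigenvalues of the two operators in an open set $\Omega$ are
$$
\lambda^1_{L,p}(\Omega)=\inf_{\substack{u\in X^p_0(\Omega)\\ \|u\|_p=1}}\mathcal E_{L,p}(u,u),\qquad
\lambda^1_{s,p}(\Omega)=\inf_{\substack{u\in \mathcal W^{s,p}_0(\Omega)\\ \|u\|_p=1}}\frac{C_{N,s,p}}2\iint\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dxdy .
$$
The spaces and constants are recalled in Section 2. For bounded Lipschitz sets, [DJS, Theorem 1.3 and Corollary 1.4] state that
$$
\frac{d}{ds}\Big|_{s=0}\lambda^1_{s,p}(\Omega)=\lambda^1_{L,p}(\Omega)\qquad\text{and}\qquad \lambda^1_{L,p}(\Omega)\ge\lambda^1_{L,p}(\Omega^*), \tag{1.1}
$$
and that the first eigenfunctions converge in $L^p$. Here $\Omega^*$ is the centred ball of measure $|\Omega|$. The case of equality was left open in [DJS, Remark 1.5]. Hajaiej, Li and Zhan [HLZ] recently showed that balls are the only minimizers among bounded open sets.

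The next question is how the deficit controls the Fraenkel asymmetry
$$
\mathcal A(\Omega)=\inf_{x\in\mathbb R^N}\frac{|\Omega\triangle(x+\Omega^*)|}{|\Omega|}\in[0,2).
$$
For the Laplacian, the optimal bound $c\,\mathcal A^2$ is due to Brasco, De Philippis and Velichkov [BDV]. Fusco and Zhang [FZ] extended it to the $p$-Laplacian, and Guerra, Machado and Ramos [GMR] gave an effective proof for $p=2$. For the fractional Laplacian, Brasco, Cinti and Vita [BCV] obtained the exponent $3/s$. Goldman, Novaga and Ruffini [GNR] reached the exponent $2$, with a constant depending on $s$. Both works use the Caffarelli–Silvestre extension and hence need $p=2$. For general $p$, Banerjee and Pramanik [BP] obtained the exponent $2/\gamma$, where $\gamma=\gamma(N,p,s)$ is the exponent in their quantitative Pólya–Szegő inequality. Ellipsoidal deformations force $\gamma\le1/2$, so this exponent is at least $4$. None of these statements gives a bound for $L_{\Delta_p}$, even when $p=2$.

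### 1.1. Main results

We begin with the optimal form of the inequality in (1.1).

**Theorem 1.1** (Sharp quantitative Faber–Krahn inequality for $L_{\Delta_p}$). *Let $N\ge1$ and $1<p<\infty$. There is $c=c(N,p)>0$ such that every open set $\Omega\subset\mathbb R^N$ with $0<|\Omega|<\infty$ satisfies*
$$
\lambda^1_{L,p}(\Omega)-\lambda^1_{L,p}(\Omega^*)\ge c\begin{cases}\mathcal A(\Omega)^2&\text{if }N\ge2,\\[1mm] \mathcal A(\Omega)\big/\ln\big(4/\mathcal A(\Omega)\big)&\text{if }N=1.\end{cases}
$$
*Both remainders are optimal. The reverse inequality holds, with another constant, along a family of bounded Lipschitz sets whose asymmetry is positive and tends to zero.*

The remainder is read as $0$ when $\mathcal A(\Omega)=0$. For $N\ge2$ the proof treats all orders at once, and it extends the eigenvalue estimate of [GNR] to every $p$.

**Theorem 1.2** (The fractional $p$-Laplacian). *Let $N\ge2$, $1<p<\infty$ and $0<s_0<1$. There is $c=c(N,p,s_0)>0$ such that, for all $0<s\le s_0$ and all open sets $\Omega\subset\mathbb R^N$ with $0<|\Omega|<\infty$,*
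$$
\frac{\lambda^1_{s,p}(\Omega)}{\lambda^1_{s,p}(\Omega^*)}-1\ge c\,s\,\mathcal A(\Omega)^2 .
$$
*The exponent $2$ and the factor $s$ are optimal.*

Our constant degenerates as $s_0\to1$, so we do not recover the local results of [BDV, FZ].

The proof has two steps. The first is a quantitative Pólya–Szegő inequality with exponent $2$ (Proposition 4.1). It shows that an almost minimizer $u$ is close in $L^1$ to a translate $v$ of its symmetric decreasing rearrangement. The second step passes from the functions to their supports. Doing this through a single level set loses the sharp exponent. Instead, we apply the ordinary Faber–Krahn inequality to $\min\{u,v\}$ and to $\max\{u,v\}$. The first order terms cancel, and the strict convexity of the eigenvalue of a ball as a function of its volume produces $\mathcal A^2$ (Lemma 5.1). We are not aware of an earlier use of this argument.

Our last result removes the Lipschitz assumption from the expansion in (1.1), as far as this is possible. Let $Y^p_0(\Omega)$ be the closure of $\bigcup_{0<s<1}\mathcal W^{s,p}_0(\Omega)$ in $X^p_0(\Omega)$, and put
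$$
\lambda_Y(\Omega)=\inf\{\mathcal E_{L,p}(u,u):u\in Y^p_0(\Omega),\ \|u\|_p=1\}.
$$

**Theorem 1.3.** *Let $1<p<\infty$ and let $\Omega\subset\mathbb R^N$ be open with $0<|\Omega|<\infty$.*

1. *We have $\lambda^1_{s,p}(\Omega)=1+s\lambda_Y(\Omega)+o(s)$ as $s\to0^+$. The infimum $\lambda_Y(\Omega)$ has a unique nonnegative minimizer. The nonnegative normalized minimizers $\phi_s$ for $\lambda^1_{s,p}(\Omega)$ converge to it in the norm of $X^p_0(\Omega)$.*
2. *We have $\lambda_Y(\Omega)=\lambda^1_{L,p}(\Omega)$ if and only if $Y^p_0(\Omega)=X^p_0(\Omega)$. This is the case whenever*
$$
\liminf_{r\to0^+}\big|\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<r\}\big|\,\ln(1/r)<\infty. \tag{1.2}
$$
3. *In every dimension there is a bounded open set with $\lambda_Y(\Omega)>\lambda^1_{L,p}(\Omega)$.*

Condition (1.2) holds for every bounded open set whose boundary has Minkowski dimension less than $N$.

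### 1.2. Plan of the paper

Section 2 fixes the notation. Section 3 introduces a family of energies containing both the logarithmic and the fractional one. Section 4 contains the quantitative Pólya–Szegő inequality. Theorems 1.1 and 1.2 are proved in Section 5, and Theorem 1.3 in Section 6.

## 2. Preliminaries and known results

### 2.1. Notation

Throughout, $1<p<\infty$. We write $B_r(x)$ for the open ball of radius $r$ about $x$, and we put $B_r=B_r(0)$, $B=B_1$ and $\omega_N=N|B|$. The norm of $L^q(\mathbb R^N)$ is $\|\cdot\|_q$, and functions that agree a.e. are identified. We denote by $u^*$ the symmetric decreasing rearrangement of $u$, and by $a\wedge b$ and $a\vee b$ the minimum and maximum. For $\sigma=0$, the expression $(t^\sigma-1)/\sigma$ means $\ln t$.

### 2.2. Function spaces and constants

For $u\in L^p(\mathbb R^N)$ let
$$
\Phi_u(z)=\|u(\cdot+z)-u\|_p^p,\qquad [u]^p=\int_B\frac{\Phi_u(z)}{|z|^N}\,dz .
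$$
The space $X^p_0(\Omega)$ consists of the $u\in L^p(\mathbb R^N)$ that vanish outside $\Omega$ and have $[u]<\infty$. Its norm is $(\|u\|_p^p+[u]^p)^{1/p}$. It is reflexive, and it embeds compactly into $L^p(\Omega)$ if $\Omega$ is open and $|\Omega|<\infty$; see [DJS, Section 4]. We use these two facts only in Section 6. The space $\mathcal W^{s,p}_0(\Omega)$ consists of the $u\in W^{s,p}(\mathbb R^N)$ that vanish outside $\Omega$.

The constants are those of [DJS]. We need only that $C_{N,p}=p/\omega_N$, that $C_{N,s,p}>0$, and that for $s\le1/2$
$$
\frac{\omega_NC_{N,s,p}}{sp}=\frac{4^s\,\Gamma(\frac{N+sp}2)}{\Gamma(\frac N2)\Gamma(1-s)}=1+s\rho_N(p)+O(s^2). \tag{2.1}
$$

### 2.3. Some useful inequalities

Let $S(a,b)=|a|^p+|b|^p-|a-b|^p$. For $a,b\ge0$,
$$
S(a,b)=p(p-1)\int_0^a\!\!\int_0^b|t-\tau|^{p-2}\,d\tau\,dt. \tag{2.2}
$$
So on $[0,\infty)^2$ the function $S$ is nonnegative, nondecreasing in each variable, and at most $a^p+b^p$. Since $ab^{p-1}\le b^p-(b-a)^p\le pab^{p-1}$ for $0\le a\le b$, we have
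$$
ab^{p-1}\le S(a,b)\le(p+1)ab^{p-1}\qquad\text{for }0\le a\le b. \tag{2.3}
$$
From (2.3) and by differentiation,
$$
S(a,b)\ge ab^p/T,\qquad \partial_aS(a,b)\le2pT^{p-1}\qquad\text{for }a,b\in[0,T]. \tag{2.4}
$$

We use the Riesz rearrangement inequality [LL, Theorem 3.7] in the following form. If $E$ and $F$ have finite measure and $r>0$, then the measure of $\{(x,y)\in E\times F:|x-y|<r\}$ does not decrease when $E,F$ are replaced by $E^*,F^*$.

## 3. A variational framework

Let $0\le\sigma<p$, and let $u\in L^p(\mathbb R^N)$ vanish outside a set $\Omega$ of finite measure. Define
$$
\begin{aligned}
J_\sigma(u)&=\int_{\mathbb R^N}\frac{\Phi_u(z)-2\|u\|_p^p1_{\{|z|\ge1\}}}{|z|^{N+\sigma}}\,dz\\
&=\iint_{|x-y|<1}\frac{|u(x)-u(y)|^p}{|x-y|^{N+\sigma}}\,dxdy-\iint_{|x-y|\ge1}\frac{S(u(x),u(y))}{|x-y|^{N+\sigma}}\,dxdy .
\end{aligned}\tag{3.1}
$$
The last integrand vanishes outside $\Omega\times\Omega$. Hence the last integral is at most $2^{p+1}|\Omega|\|u\|_p^p$ in absolute value, and it is continuous on $L^p(\Omega)$. In particular, $J_\sigma(u)\in(-\infty,\infty]$. A similar renormalization is used for fractional perimeters in [DNP].

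Let $\mu_\sigma(\Omega)$ be the infimum of $J_\sigma(u)$ over all $u$ that vanish outside $\Omega$ and have $\|u\|_p=1$. Since $\Phi_{|u|}\le\Phi_u$, it suffices to take $u\ge0$. Directly from the definitions,
$$
\lambda^1_{L,p}(\Omega)=\frac p{2\omega_N}\mu_0(\Omega)+\rho_N(p),\qquad
\lambda^1_{s,p}(\Omega)=\frac{C_{N,s,p}}{2sp}\big(sp\,\mu_{sp}(\Omega)+2\omega_N\big). \tag{3.2}
$$
For $u\ge0$ and $r>0$ we put
$$
I_r(u)=\iint_{|x-y|<r}S(u(x),u(y))\,dxdy .
$$
The decomposition into pairs of level sets in the next lemma is classical [AL, FS]; see also [BP, HLZ].

**Lemma 3.1.** *Let $u,v\in L^p(\mathbb R^N)$ be nonnegative and vanish outside a set of finite measure.*

1. *$J_\sigma(u)$ is nondecreasing in $\sigma$, and*
$$
J_\sigma(u)=(N+\sigma)\int_0^\infty\big(2|B_{r\wedge1}|\,\|u\|_p^p-I_r(u)\big)\frac{dr}{r^{N+\sigma+1}}. \tag{3.3}
$$
2. *$I_r(u)\le I_r(u^*)$ for all $r$, and $J_\sigma(u^*)\le J_\sigma(u)$.*
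3. *$J_\sigma(u\wedge v)+J_\sigma(u\vee v)\le J_\sigma(u)+J_\sigma(v)$.*
4. *If $uv=0$, then*
$$
J_0(u)+J_0(v)=J_0(u+v)+2R(u,v),\qquad R(u,v):=\iint\frac{S(u(x),v(y))}{|x-y|^N}\,dxdy. \tag{3.4}
$$
5. *Let $\|u\|_p=1$ and $J_\sigma(u)<\infty$. Let $A$ be an invertible matrix and $u_A(x)=|\det A|^{1/p}u(Ax)$. If $u$ is radial or $A$ is a positive multiple of the identity, then*
$$
J_\sigma(u_A)=J_\sigma(u)+\frac{\sigma J_\sigma(u)+2\omega_N}{\omega_N}\int_{\partial B}\frac{|A\theta|^\sigma-1}\sigma\,d\theta. \tag{3.5}
$$

*Proof.* Monotonicity follows from (3.1) and $S\ge0$. To obtain (3.3), insert $|z|^{-N-\sigma}=(N+\sigma)\int_{|z|}^\infty r^{-N-\sigma-1}dr$ into (3.1). The integrand in (3.3) is nonnegative on $(0,1)$ and integrable on $(1,\infty)$. By (2.2),
$$
I_r(u)=p(p-1)\int_0^\infty\!\!\int_0^\infty|t-\tau|^{p-2}\iint_{|x-y|<r}1_{\{u>t\}}(x)1_{\{u>\tau\}}(y)\,dxdy\,dt\,d\tau .
$$
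Now (2) follows from the Riesz inequality. Part (3) follows from
$$
(a\wedge a')(b\wedge b')+(a\vee a')(b\vee b')\ge ab+a'b'\qquad\text{for }a,a',b,b'\in\{0,1\}.
$$
If $uv=0$, then $I_r(u+v)=I_r(u)+I_r(v)+2\iint_{|x-y|<r}S(u(x),v(y))\,dxdy$, which gives (4).

For (5), note that $\Phi_{u_A}(z)=\Phi_u(Az)$. For $k>0$ and $\theta\in\partial B$,
$$
\int_0^\infty\frac{\Phi_u(kr\theta)-2\cdot1_{\{r\ge1\}}}{r^{1+\sigma}}\,dr=k^\sigma\int_0^\infty\frac{\Phi_u(r\theta)-2\cdot1_{\{r\ge1\}}}{r^{1+\sigma}}\,dr+2\,\frac{k^\sigma-1}\sigma .
$$
Under either hypothesis, $\Phi_u(rA\theta)=\Phi_u(kr\theta)$ with $k=|A\theta|$, and either $k$ or the integral on the right is independent of $\theta$. Integrating in $\theta$ gives (3.5). ∎

From now on we write
$$
Q_\sigma(u)=J_\sigma(u)-\mu_\sigma(B)\|u\|_p^p,\qquad \kappa_\sigma=\sigma\mu_\sigma(B)+2\omega_N .
$$
Parts (3) and (4) of Lemma 3.1 hold with $Q$ in place of $J$.

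**Lemma 3.2.** *We have $0\le\mu_\sigma(B)<\infty$, and so $\kappa_\sigma\ge2\omega_N$. If $u\in L^p(\mathbb R^N)$ is nonnegative and vanishes outside a measurable set $E$ with $0<|E|<\infty$, then*
$$
Q_\sigma(u)\ge\frac{\kappa_\sigma}N\,\|u\|_p^p\,\ln\frac{|B|}{|E|}. \tag{3.6}
$$

*Proof.* Smooth test functions show that $\mu_\sigma(B)<\infty$. If $u\ge0$ vanishes outside $B$, then $I_r(u)\le2|B_{r\wedge1}|\|u\|_p^p$, because $S(a,b)\le a^p1_{\{b>0\}}+b^p1_{\{a>0\}}$. Hence $\mu_\sigma(B)\ge0$ by (3.3). For (3.6), let $\|u\|_p=1$ and $E^*=B_\rho$. By Lemma 3.1(2) and (5),
$$
J_\sigma(u)\ge\mu_\sigma(B_\rho)=\mu_\sigma(B)+\kappa_\sigma\frac{\rho^{-\sigma}-1}\sigma\ge\mu_\sigma(B)+\kappa_\sigma\ln\frac1\rho .\qquad∎
$$

The next lemma lets us work with uniformly bounded almost minimizers.

**Lemma 3.3.** *Let $0\le\sigma\le\sigma_0<p$. There is $T=T(N,p,\sigma_0)$ with the following property. If $|\Omega|=|B|$ and $\mu_\sigma(\Omega)-\mu_\sigma(B)<\varepsilon\le1/2$, then there is a function $u$, vanishing outside $\Omega$, with $0\le u\le T$, $\|u\|_p=1$ and $Q_\sigma(u)\le2\varepsilon$.*

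*Proof.* Take $w\ge0$ vanishing outside $\Omega$, with $\|w\|_p=1$ and $Q_\sigma(w)\le\varepsilon$. For $L>0$ let
$$
v=w\wedge L,\qquad e=w^p-v^p,\qquad G(x,y)=|w(x)-w(y)|^p-|v(x)-v(y)|^p\ge0 .
$$
Then
$$
S(w(x),w(y))-S(v(x),v(y))=e(x)+e(y)-G(x,y),
$$
and this vanishes outside $\Omega\times\Omega$. Hence $H_r:=2|B_{r\wedge1}|\|e\|_1-I_r(w)+I_r(v)$ is nonnegative for $r\ge1$. For $r<1$ we have $H_r=\iint_{|x-y|<r}G\ge0$.

If $w(x)>L$ and $w(y)\le L/2$, then
$$
G(x,y)=p\int_L^{w(x)}(t-w(y))^{p-1}dt\ge2^{1-p}e(x).
$$
Define $\eta$ by $|B_\eta|=2(2/L)^p$. Then $|\{w>L/2\}|\le|B_\eta|/2$, so $H_r\ge2^{-p}|B_r|\|e\|_1$ for $\eta\le r<1$. If $\eta<1$, (3.3) gives
$$
J_\sigma(w)-J_\sigma(v)\ge2^{-p}\omega_N\ln(1/\eta)\,\|e\|_1 .
$$
Fix $L$ so large that $2^{-p}\omega_N\ln(1/\eta)\ge\mu_{\sigma_0}(B)+1$. Since $\mu_\sigma(B)\le\mu_{\sigma_0}(B)$, we obtain $0\le Q_\sigma(v)\le\varepsilon-\|e\|_1$, where the first inequality is (3.6). Thus $\|v\|_p^p\ge1/2$, and we take $u=v/\|v\|_p$ and $T=2L$. ∎

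## 4. A quantitative Pólya–Szegő inequality

For $p=2$, estimates of the following kind for compactly supported densities are due to Yan and Yao [YY], and we borrow from them the comparison with the second moment. Our setting also requires a cut-off for the far part of the support, and a way to handle the weight $|t-\tau|^{p-2}$, which degenerates for $p>2$.

**Proposition 4.1.** *Let $N\ge2$, $0\le\sigma<p$ and $T>0$. Suppose that $0\le u\le T$, $\|u\|_p=1$, $|\{u>0\}|\le|B|$ and $J_\sigma(u)<\infty$. Then there is $x_0\in\mathbb R^N$ with*
$$
\|u-u^*(\cdot-x_0)\|_1^2\le C\big(J_\sigma(u)-J_\sigma(u^*)\big),\qquad C=C(N,p,T).
$$

*Proof.* All constants depend only on $N$, $p$ and $T$. Let
$$
D=\int_0^6\big(I_r(u^*)-I_r(u)\big)\,dr .
$$
By (3.3) and Lemma 3.1(2), $D\le C(J_\sigma(u)-J_\sigma(u^*))$. So it suffices to prove the bound with $CD$ on the right. Since $\|u\|_1\le T|B|$, we may assume that $D\le1/(2T^p)$.

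**Step 1: Reduction to bounded support.** The function $u^*$ vanishes outside $B$. For $r\ge2$, equimeasurability therefore gives $I_r(u^*)=\iint S(u(x),u(y))\,dxdy$. Integrating over $2\le r\le3$ and using (2.4), we find
$$
D\ge\iint_{|x-y|\ge3}S(u(x),u(y))\,dxdy\ge\frac1T\int u(y)^p\int_{|x-y|\ge3}u(x)\,dx\,dy .
$$
Since $\int u^p=1$, the inner integral is at most $TD$ for some $y$. After a translation, $y=0$. The function $v=u1_{B_3}$ then satisfies
$$
v^*\le u^*,\qquad \|u-v\|_1=\|u^*-v^*\|_1\le TD,\qquad \|v\|_p^p\ge\tfrac12 .
$$
We have $I_r(v^*)\le I_r(u^*)$. By (2.4), also $I_r(u)-I_r(v)\le4pT^p|B|D$. Hence
$$
\int_0^6\big(I_r(v^*)-I_r(v)\big)\,2r\,dr\le CD .
$$
The supports of $v$ and $v^*$ have diameter at most $6$, and $\int_d^62r\,dr=36-d^2$. The last bound thus reads
$$
\iint\Big(S(v(x),v(y))-S(v^*(x),v^*(y))\Big)|x-y|^2\,dxdy\le CD. \tag{4.1}
$$

**Step 2: Level sets.** Let $E_t=\{v>t\}$ and $m(t)=|E_t|$. When $m(t)>0$, let $c_t$ be the barycentre of $E_t$. Put
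$$
W_t(z)=\int_{E_t}|x-z|^2dx-\int_{E_t^*}|x|^2dx ,
$$
so that $W_t(z)=W_t(c_t)+m(t)|z-c_t|^2$. We claim that
$$
|E_t\triangle(z+E_t^*)|^2\le4\omega_NW_t(z). \tag{4.2}
$$
To see this, take $z=0$, write $E_t^*=B_\rho$ with $\rho\le1$, and let $a=|B_\rho\setminus E_t|=|E_t\setminus B_\rho|$. Since $N\ge2$,
$$
W_t(0)\ge\int_{B_\rho\setminus E_t}(\rho^2-|x|^2)\,dx\ge\frac2N\int_{B_\rho\setminus E_t}(\rho^N-|x|^N)\,dx\ge\frac{a^2}{\omega_N}.
$$
The last step holds because $|B|(\rho^N-|x|^N)$ maps Lebesgue measure on $B_\rho$ to Lebesgue measure on $(0,|B_\rho|)$. This proves (4.2). In particular, $W_t\ge0$.

If $m(\tau)>0$, expanding $|x-y|^2$ about $c_\tau$ gives
$$
\iint_{E_t\times E_\tau}|x-y|^2-\iint_{E_t^*\times E_\tau^*}|x-y|^2=m(\tau)W_t(c_\tau)+m(t)W_\tau(c_\tau).
$$
Define $h$ by $(5h)^p|B|=1/4$. From $1/2\le\|v\|_p^p\le1/4+T^pm(5h)$ we get $5h<T$ and $m(\tau)\ge1/(4T^p)$ for $\tau\le5h$. Hence (2.2) and (4.1) yield
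$$
\int_0^{5h}\!\!\int_0^T|t-\tau|^{p-2}W_t(c_\tau)\,dt\,d\tau\le CD. \tag{4.3}
$$

**Step 3: A common centre.** By (4.3), there are $\tau_1\in(0,h)$ and $\tau_2\in(4h,5h)$ for which the inner integral is at most $CD$. Let $z_i=c_{\tau_i}$. The weight is bounded below where $h\le|t-\tau|\le T$, so
$$
\int_{2h}^TW_t(z_1)\,dt+\int_0^{3h}W_t(z_2)\,dt\le CD .
$$
We have $m(t)|z_1-z_2|^2\le2W_t(z_1)+2W_t(z_2)$. Integrating over $(2h,3h)$ gives $|z_1-z_2|^2\le CD$. For $t<2h$ we then use $W_t(z_1)\le2W_t(z_2)+2|B||z_1-z_2|^2$, and we conclude that $\int_0^TW_t(z_1)\,dt\le CD$. By (4.2) and the Cauchy–Schwarz inequality,
$$
\|v-v^*(\cdot-z_1)\|_1=\int_0^T|E_t\triangle(z_1+E_t^*)|\,dt\le C\sqrt D .
$$
Finally, $\|u-u^*(\cdot-z_1)\|_1\le C\sqrt D+2TD\le C\sqrt D$. ∎

## 5. The Faber–Krahn inequality

By (3.2) and (3.5), the inequalities in Theorems 1.1 and 1.2 are invariant under dilations. We therefore assume throughout this section that $|\Omega|=|B|$.

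### 5.1. Dimensions $N\ge2$

**Lemma 5.1.** *Let $u,v\ge0$ with $\|u\|_p=\|v\|_p=1$. Suppose that $u$ vanishes outside $\Omega$ and that $v$ vanishes outside $B_1(x_0)$. Then*
$$
\mathcal A(\Omega)^2\le64\,\|u^p-v^p\|_1^2+\frac{16}{|B|}\big(Q_\sigma(u)+Q_\sigma(v)\big).
$$

*Proof.* Let $\alpha=|\Omega\setminus B_1(x_0)|/|B|$ and $\beta=\frac12\|u^p-v^p\|_1$. Both lie in $[0,1]$. The functions $u\wedge v$ and $u\vee v$ vanish outside sets of measure $(1-\alpha)|B|$ and $(1+\alpha)|B|$, respectively. Moreover,
$$
\|u\wedge v\|_p^p=1-\beta,\qquad \|u\vee v\|_p^p=1+\beta .
$$
We apply Lemma 3.1(3), and then (3.6) to each of the two functions. With $-\ln(1-\alpha)\ge\alpha$ and $\ln(1+\alpha)\le\alpha-\alpha^2/4$, this gives
$$
\frac N{\kappa_\sigma}\big(Q_\sigma(u)+Q_\sigma(v)\big)\ge(1-\beta)\alpha-(1+\beta)\Big(\alpha-\frac{\alpha^2}4\Big)\ge\frac{\alpha^2}4-2\alpha\beta\ge\frac{\alpha^2}8-8\beta^2 .
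$$
This remains valid for $\alpha=1$, since then $u\wedge v=0$ and $\beta=1$. The claim follows because $\mathcal A(\Omega)\le2\alpha$, $\kappa_\sigma/N\ge2|B|$ and $Q_\sigma(u),Q_\sigma(v)\ge0$. ∎

*Proof of Theorem 1.2, and of Theorem 1.1 for $N\ge2$.* Let $0\le\sigma\le\sigma_0<p$. We claim that
$$
\mu_\sigma(\Omega)-\mu_\sigma(B)\ge c(N,p,\sigma_0)\,\mathcal A(\Omega)^2. \tag{5.1}
$$
It suffices to show that $\mathcal A(\Omega)^2\le C\varepsilon$ for every $\varepsilon$ larger than the left-hand side. For $\varepsilon>1/2$ this is trivial. Otherwise, take $u$ from Lemma 3.3. Then $0\le Q_\sigma(u^*)\le Q_\sigma(u)\le2\varepsilon$, so $J_\sigma(u)-J_\sigma(u^*)\le2\varepsilon$. Proposition 4.1 gives a translate $v$ of $u^*$ with
$$
\|u^p-v^p\|_1\le pT^{p-1}\|u-v\|_1\le C\sqrt\varepsilon .
$$
Lemma 5.1 now yields $\mathcal A(\Omega)^2\le C\varepsilon$, which proves (5.1).

By (3.2), the case $\sigma=\sigma_0=0$ is the inequality of Theorem 1.1. For $\sigma=sp$ and $\sigma_0=s_0p$, (3.2) gives
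$$
\frac{\lambda^1_{s,p}(\Omega)}{\lambda^1_{s,p}(B)}-1=\frac{sp}{\kappa_\sigma}\big(\mu_\sigma(\Omega)-\mu_\sigma(B)\big). \tag{5.2}
$$
Since $\kappa_\sigma\le\kappa_{\sigma_0}$, the inequality of Theorem 1.2 follows.

For optimality, let $t>0$ be small, $A_t=\operatorname{diag}(e^t,e^{-t},1,\dots,1)$ and $\Omega_t=A_t^{-1}B$. Uniformly in $\sigma\in[0,p)$ and $\theta\in\partial B$,
$$
\frac{|A_t\theta|^\sigma-1}\sigma=t(\theta_1^2-\theta_2^2)+O(t^2),
$$
and the linear term has mean zero. Applying (3.5) to a radial minimizing sequence for $\mu_\sigma(B)$, we get
$$
\mu_\sigma(\Omega_t)-\mu_\sigma(B)\le C\kappa_\sigma t^2 .
$$
In polar coordinates, $|\Omega_t\triangle B|$ is comparable to $t$. Since $\Omega_t=-\Omega_t$, for every $x$ we have
$$
|B\triangle B_1(x)|\le|B_1(-x)\triangle B_1(x)|\le2|\Omega_t\triangle B_1(x)| .
$$
Thus $|\Omega_t\triangle B|\le3|\Omega_t\triangle B_1(x)|$, and $\mathcal A(\Omega_t)$ is comparable to $t$. By (3.2) and (5.2), the reverse inequalities hold for $\Omega_t$ in both theorems, with constants depending only on $N$ and $p$. ∎

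### 5.2. Dimension one

Here $B=(-1,1)$ and $\omega_1=2$. We write $Q=Q_0$ and $\ell(\xi)=1/\ln(1/\xi)$. Constants depend only on $p$. For an interval $A$ of length $\xi\le1/e$ we have $\Phi_{1_A}(z)=2(|z|\wedge\xi)$, and so
$$
Q(1_A)\le J_0(1_A)=4\xi\ln(e/\xi)\le8\xi/\ell(\xi). \tag{5.3}
$$
We first determine the boundary behaviour of almost minimizers. For solutions with $p=2$, the rate $\ell^{1/2}$ is known from [HLS].

**Lemma 5.2.** *Let $0<\xi\le1/8$. Let $v=v^*$ be bounded and vanish outside $B$, with $\|v\|_p=1$ and $Q(v)\le\xi/4$. Then*
$$
c\,\ell(\xi)\le v(1-\xi)^p\le C\,\ell(\xi).
$$

*Proof.* Write $\tau=v(1-\xi)$ and $\ell=\ell(\xi)$.

*Lower bound.* Let $A=(1-\xi,1)$, $v_0=v1_{(-1,1-\xi)}$ and $R_t=R(t1_A,v_0)$. We have
$$
\int_A\int_{-1}^{1-\xi}\frac{dy\,dx}{x-y}\le\xi\ln\frac{2e}\xi\le\frac{C\xi}\ell ,
$$
so $R_t$ is finite. Since $\|v_0\|_p^p\ge1/2$, (3.6) gives $Q(v_0)\ge\xi$. Since $v\le\tau$ on $A$ and $Q(v1_A)\ge0$, (3.4) gives
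$$
Q(v_0)\le\xi/4+2R_\tau. \tag{5.4}
$$
Let $K=2(p+1)$. For all $b\ge0$ we have $S(K\tau,b)\ge2S(\tau,b)-C\tau^p$. This follows from (2.3) if $b\ge K\tau$, and from $S(\tau,b)\le\tau^p+b^p$ otherwise. Hence $R_{K\tau}\ge2R_\tau-C\tau^p\xi/\ell$. By (3.6), (3.4) and (5.3),
$$
0\le Q(v_0+K\tau1_A)=Q(v_0)+K^p\tau^pQ(1_A)-2R_{K\tau}\le Q(v_0)-4R_\tau+C\tau^p\xi/\ell .
$$
Combining this with (5.4), we get $\xi\le Q(v_0)\le\xi/2+C\tau^p\xi/\ell$. Thus $\tau^p\ge c\,\ell$.

*Upper bound.* Let $A'=(1,1+\xi)$, and define $\theta\in(0,1)$ by $\theta^{p-1}=1/16$. Since $v\ge\tau$ on $(0,1-\xi)$, (2.3) gives
$$
R(\theta\tau1_{A'},v)\ge\theta\tau^p\int_{A'}\int_0^{1-\xi}\frac{dy\,dx}{x-y}\ge\theta\tau^p\xi\ln\frac1{2\xi}\ge\frac{\theta\tau^p\xi}{2\ell}.
$$
The normalization of $v$ implies $\tau\le1$, so $\|v+\theta\tau1_{A'}\|_p^p\le2$. By (3.6), (3.4) and (5.3),
$$
-4\xi\le Q(v+\theta\tau1_{A'})\le\frac\xi4+(8\theta^p-\theta)\frac{\tau^p\xi}\ell=\frac\xi4-\frac{\theta\tau^p\xi}{2\ell}.
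$$
Thus $\tau^p\le C\ell$. ∎

*Proof of Theorem 1.1 for $N=1$.* We close up the gaps of $\Omega$. For $y\in B$ let
$$
\chi(y)=\inf\{x:|\Omega\cap(-\infty,x)|>y+1\}.
$$
Then $\chi$ maps Lebesgue measure on $B$ to Lebesgue measure on $\Omega$. Also, $g(y)=\chi(y)-y$ is nondecreasing and right-continuous. If $u\ge0$ vanishes outside $\Omega$, let $\tilde u=u\circ\chi$ in $B$ and $\tilde u=0$ elsewhere. Then $\tilde u$ and $u$ are equimeasurable, and (3.3) gives
$$
Q(u)=Q(\tilde u)+2\iint_{-1<x<y<1}S(\tilde u(x),\tilde u(y))\Big(\frac1{y-x}-\frac1{y-x+g(y)-g(x)}\Big)dxdy. \tag{5.5}
$$

**Step 1: The inequality.** We may assume that $\mathcal A(\Omega)>0$. Put $\alpha=\mathcal A(\Omega)/4$ and $\xi=\alpha/4\le1/8$. It suffices to show that $\varepsilon\ge c\,\xi\ell(\xi)$ for every $\varepsilon>\mu_0(\Omega)-\mu_0(B)$. This is clear if $\varepsilon>\xi/8$. Otherwise, take $u$ from Lemma 3.3 with $\sigma_0=0$. By Lemma 5.2, the number $\tau=u^*(1-\xi)$ satisfies $\tau^p\ge c\,\ell(\xi)$. The set $G=\{\tilde u\ge\tau\}$ satisfies $|B\setminus G|\le2\xi=\alpha/2$.

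We claim that $g(1-\alpha)-g(-1+\alpha)>2\alpha$. If not, the interval $[\chi(-1+\alpha),\chi(1-\alpha)]$ has length at most $2$ and contains all of $\Omega$ except a set of measure $2\alpha$. Then $\mathcal A(\Omega)\le2\alpha$, a contradiction.

So there is a measure $0\le\nu\le dg$ on $(-1+\alpha,1-\alpha]$ of total mass $\alpha$. For $0<y-x\le2\alpha$, the bracket in (5.5) is at least $\nu((x,y])/(6\alpha^2)$. On $G\times G$ we have $S(\tilde u(x),\tilde u(y))\ge\tau^p$. Since $Q(\tilde u)\ge0$, Fubini's theorem gives
$$
2\varepsilon\ge Q(u)\ge\frac{\tau^p}{3\alpha^2}\int|G\cap(z-\alpha,z)|\,|G\cap(z,z+\alpha)|\,d\nu(z)\ge\frac{\tau^p\alpha}{12}\ge c\,\xi\ell(\xi).
$$

**Step 2: Optimality.** For $0<\xi\le1/64$ let $\Omega_\xi=(-1,1-\xi)\cup(1,1+\xi)$. An interval of length $2$ either contains the gap or misses one component. Hence $\mathcal A(\Omega_\xi)=\xi$. For this set, $g=\xi1_{[1-\xi,1)}$.

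By Lemma 3.3 and Lemma 3.1(2), there is $v=v^*\le T$, vanishing outside $B$, with $\|v\|_p=1$ and $Q(v)\le\xi^2$. Define $u$ on $\Omega_\xi$ by $\tilde u=v$. Then (5.5) gives
$$
\mu_0(\Omega_\xi)-\mu_0(B)\le\xi^2+2\int_{1-\xi}^1\int_{-1}^{1-\xi}\frac{\xi\,S(v(x),v(y))}{(y-x)(y-x+\xi)}\,dx\,dy .
$$
Since $v\le T$, the region $x<1-\sqrt\xi$ contributes at most $C\xi^{3/2}$. In the remaining region, Lemma 5.2 gives
$$
S(v(x),v(y))\le2v(1-\sqrt\xi)^p\le C\ell(\xi),
$$
and the rest of the integrand has integral at most $2\xi\ln2$. Hence $\mu_0(\Omega_\xi)-\mu_0(B)\le C\xi\ell(\xi)$. ∎

## 6. The derivative of the first eigenvalue

We abbreviate $X=X^p_0(\Omega)$, $Y=Y^p_0(\Omega)$ and $\mathcal W=\bigcup_s\mathcal W^{s,p}_0(\Omega)$. The spaces in this union are nested, so $Y$ is a closed subspace of $X$. By reflexivity, it has the following property:

$(*)$ If $u_n\in Y$ is bounded in $X$ and $u_n\to u$ in $L^p$, then $u\in Y$.

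### 6.1. The expansion

*Proof of Theorem 1.3(1).* Let $\mu_Y=\inf\{J_0(u):u\in Y,\ \|u\|_p=1\}$. Since $J_0$ is continuous on $X$, it suffices to take nonnegative $u\in\mathcal W$. For such $u$, $J_\sigma(u)$ decreases to $J_0(u)$ as $\sigma\downarrow0$, by Lemma 3.1(1) and dominated convergence. Interchanging two infima, we get $\mu_\sigma(\Omega)\downarrow\mu_Y$. By (2.1) and (3.2),
$$
\lambda^1_{s,p}(\Omega)=\big(1+s\rho_N(p)+O(s^2)\big)\Big(1+\frac{sp}{2\omega_N}\mu_{sp}(\Omega)\Big)=1+s\lambda_Y(\Omega)+o(s).
$$

Next, $\mu_Y\le J_0(\phi_s)\le J_{sp}(\phi_s)\to\mu_Y$, so $\phi_s$ is bounded in $X$ as $s\to0^+$. Every sequence $s_n\to0$ thus has a subsequence along which $\phi_{s_n}$ converges, weakly in $X$ and strongly in $L^p$, to some normalized $u\in Y$ with $u\ge0$. The last integral in (3.1) converges. By lower semicontinuity, $J_0(u)=\mu_Y$ and $[\phi_{s_n}]\to[u]$. The norm of $X$ is uniformly convex, so the convergence is strong.

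It remains to prove uniqueness, for which we use the known convexity of the energy in $u^p$ (see [BF]). Let $u,v$ be nonnegative minimizers and $w=(u^p+v^p)^{1/p}$. The triangle inequality for the $\ell^p$ norm on $\mathbb R^2$ gives
$$
|w(x)-w(y)|^p\le|u(x)-u(y)|^p+|v(x)-v(y)|^p,
$$
with strict inequality unless $u(x)v(y)=u(y)v(x)$. Approximating $u$ and $v$ from $\mathcal W$ and using $(*)$, we see that $w\in Y$. Therefore $2\mu_Y\le J_0(w)\le J_0(u)+J_0(v)=2\mu_Y$. So equality holds for a.e. $(x,y)$, and $u=v$. ∎

*Proof of Theorem 1.3(2).* Clearly $Y=X$ implies that the two eigenvalues agree. Conversely, suppose that $\mu_Y=\mu_0(\Omega)$, and let $u$ be the minimizer from (1). Then $P(f)=J_0(f)-\mu_Y\|f\|_p^p$ is nonnegative on $X$, and $P(u)=0$.

Let $0\le v\in X$ and $n\in\mathbb N$. The mollifications $v_k$ of $v$ lie in $W^{1,p}(\mathbb R^N)$ and satisfy $[v_k]\le[v]$. For $s_k\to0$, the functions $v_k\wedge n\phi_{s_k}$ therefore lie in $\mathcal W$ and are bounded in $X$. By $(*)$, $v\wedge nu\in Y$. By Lemma 3.1(3),
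$$
P(v\wedge nu)\le P(v)+n^pP(u)-P(v\vee nu)\le P(v).
$$
So $v\wedge nu$ is bounded in $X$ as $n\to\infty$, and $(*)$ gives $v1_{\{u>0\}}\in Y$.

Consequently $z=v1_{\{u=0\}}$ belongs to $X$, and (3.4) gives
$$
0\le P(u+\varepsilon z)=\varepsilon^pP(z)-2R(u,\varepsilon z).
$$
If $z\ne0$, then (2.3) implies $R(u,\varepsilon z)\ge c\varepsilon$ for some $c>0$ and all small $\varepsilon>0$. This is impossible because $p>1$. Hence $v\in Y$. Splitting into positive and negative parts, we get $X=Y$.

Now assume (1.2), and let $\Omega_r$ be the set appearing there. By truncation and $(*)$, it suffices to show that every bounded nonnegative $v\in X$ lies in $Y$. For $0<r<1$ let
$$
\zeta_r(x)=1\wedge\Big(\frac2r\operatorname{dist}(x,\mathbb R^N\setminus\Omega)-1\Big)^+ .
$$
Then
$$
|(v\zeta_r)(x)-(v\zeta_r)(y)|\le|v(x)-v(y)|+\big(v(x)\wedge v(y)\big)|\zeta_r(x)-\zeta_r(y)| .
$$
The last term vanishes unless $x$ or $y$ lies in $\Omega_r$. Hence
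$$
[v\zeta_r]^p\le C[v]^p+C\|v\|_\infty^p|\Omega_r|\ln(e/r).
$$
Mollifications of $v\zeta_r$ at scales below $r/2$ lie in $\mathcal W$, so $v\zeta_r\in Y$. By (1.2) and $(*)$, $v\in Y$. ∎

### 6.2. Example: a set with $Y\ne X$

*Proof of Theorem 1.3(3).* Fix an integer $a>p$. For $n\ge1$ put
$$
L_n=2^{an},\qquad \varepsilon_n=2^{-L_n},\qquad \theta_n=L_n^{-2}.
$$
Let $K_0=[0,1]$. To obtain $K_n$, divide $K_{n-1}$ into intervals of length $2\varepsilon_n$ and keep the closed left half of each. Then $|K_n|=2^{-n}$. Let $H_n$ be the union of the closed initial segments, of length $\theta_n\varepsilon_n$, of the intervals of $K_n$. The set
$$
F=\bigcap_{n\ge1}K_n\cup\bigcup_{n\ge1}H_n=\bigcap_{n\ge1}(K_n\cup H_1\cup\dots\cup H_n)
$$
is compact. Write $\widehat E=E\times(0,1)^{N-1}$, and let $\Omega=\big((0,1)\setminus F\big)\times(0,1)^{N-1}$. By (2), it suffices to show that $1_\Omega\in X\setminus Y$.

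**Step 1: $1_\Omega\in X$.** For $f=1_{\widehat H_n}$ we have $\Phi_f(z)\le C|H_n|\min\{1,|z|/(\theta_n\varepsilon_n)\}$. Thus $[f]^p\le C\theta_nL_n=C/L_n$, which is summable. On indicator functions, $[\cdot]^p$ is subadditive under unions. Since $\bigcap K_n$ is a null set, $1_\Omega\in X$.

**Step 2: A bounded functional on $X$.** Let $0<|h|\le1/16$. Integrate the inequality
$$
\Phi_u(h)\le2^{p-1}\big(\Phi_u(z)+\Phi_u(z-h)\big)
$$
over $2|h|<|z|<1/2$, against $|z|^{-N}$ or against $|z|^{-N-sp}$. This gives
$$
\Phi_u(h)\le\frac{C[u]^p}{\ln(1/|h|)}\quad\text{for }u\in X,\qquad \Phi_u(h)\le C_u|h|^{sp}\quad\text{for }u\in\mathcal W^{s,p}_0(\Omega). \tag{6.1}
$$
Let $\Lambda_n(u)=2^n\int_{\widehat K_n}u\,dx$. Since $K_{n-1}=K_n\cup(K_n+\varepsilon_n)$,
$$
|\Lambda_{n-1}(u)-\Lambda_n(u)|=2^{n-1}\Big|\int_{\widehat K_n}\big(u(x+\varepsilon_ne_1)-u(x)\big)dx\Big|\le C\,2^nL_n^{-1/p}[u].
$$
This is summable because $a>p$. Hence $\Lambda=\lim_n\Lambda_n$ is a bounded linear functional on $X$.

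**Step 3: $\Lambda$ vanishes on $Y$ but not at $1_\Omega$.** Let $u\in\mathcal W^{s,p}_0(\Omega)$. Then $u=0$ on $\widehat H_n$, and $K_n$ is the union of $L_n^2$ translates of $H_n$ by at most $\varepsilon_n$. By (6.1), $|\Lambda_n(u)|\le C_u2^nL_n^2\varepsilon_n^s\to0$. So $\Lambda=0$ on $Y$.

On the other hand, $|H_m\cap K_n|\le\theta_m2^{-n}$ for all $m,n\ge1$. For $m\ge n$ this follows from $|H_m|=\theta_m2^{-m}$. For $m<n$, the set $H_m$ consists of dyadic intervals of length $\theta_m\varepsilon_m\ge2\varepsilon_{m+1}$, and each later step of the construction keeps exactly half of what remains of it. Therefore
$$
\Lambda(1_\Omega)\ge1-\sum_{m\ge1}\theta_m>0,
$$
and $1_\Omega\notin Y$. ∎
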